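\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\alpha}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Mc}{\mathcal{M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pv}{p.v.}

\title[Range characterization for SMT on closed surfaces]{Range characterizations for the spherical mean transform with centers on an arbitrary closed surface}
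\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the range of the spherical mean transform, in every dimension $n\ge2$, when the centers lie on an arbitrary closed surface surrounding the support. No smoothness or convexity of the surface is assumed. The condition is a cross product identity for two Hankel transforms of the data, and it need only hold on an arbitrarily short interval of frequencies. On an ellipsoid it becomes a single explicit symmetry relation, which extends the relations known for the sphere and uses neither spherical harmonics nor moment conditions. We show that this relation holds only on ellipsoids. Finally, among real-analytic surfaces, the classical orthogonality conditions describe the range precisely when the surface bounds a convex body of constant width.
\end{abstract}

\maketitle

\section{Introduction}

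The spherical mean transform (SMT) assigns to a function on $\Rn$ its averages over a family of spheres. In thermoacoustic and photoacoustic tomography the centers of the spheres are detectors, placed on a closed surface $\Sigma$ around the object. The data are redundant, and a description of the range tells which functions can occur as exact measurements.

When $\Sigma$ is a sphere, the range is well understood. It was described by Ambartsoumian and Kuchment \cite{AmK} in the plane, and by Finch and Rakesh \cite{FR} for the related wave operator in odd dimensions. Agranovsky, Kuchment and Quinto \cite{AKQ} treated all dimensions, using moment conditions together with orthogonality conditions involving the Dirichlet eigenfunctions of the ball. Agranovsky, Finch and Kuchment \cite{AFK} then showed that the orthogonality conditions alone suffice; see also \cite{AN}. The range for radii not exceeding that of $\Sigma$ was found by Kuchment and Kunyansky \cite{KK}.

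Simpler conditions for the sphere were obtained by Agrawal, Ambartsoumian, Krishnan and Singhal, in odd dimensions in \cite{AAKS1} and in even dimensions in \cite{AAKS2}. These are symmetry relations between the data at small and at large radii. In \cite{AAKS2}, which is our starting point, each spherical harmonic coefficient of the data must be a derivative of a compactly supported function that satisfies an integral symmetry relation. A more recent work on the subject is \cite{Unified}, which we know only through its citation in \cite{BZ}. We claim no novelty in the case of the sphere.

Much less is known for other surfaces. There are closed form inversion formulas on ellipsoids (e.g.\ see \cite{Halt}), and series solutions on general surfaces \cite{AgK,Kun2}. The moment and orthogonality conditions were shown in \cite{AKQ} to be necessary in every smooth bounded domain, and their sufficiency was left open; see also \cite{AKK}. We are not aware of a complete range description for any closed surface other than the sphere.

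In this paper we give such a description for all closed surfaces and in all dimensions. In general it involves one boundary integral equation. On ellipsoids that equation can be eliminated, and the result is a symmetry relation with the same kernel as in \cite{AAKS2}. We prove that the relation is valid on no other surface. We also answer the question left open in \cite{AKQ} for real-analytic surfaces. The class of domains in which the classical conditions suffice turns out to be larger than the class of balls: it consists of the bodies of constant width. For smooth surfaces that are not analytic, we prove only that constant width is necessary.

Several ideas come from earlier work. The passage from a symmetry relation to a cross product identity through a Nicholson-type formula is that of \cite{AAKS2}. The exterior problem was used to describe the range for the sphere in \cite{KK}. Our formula for the preimage of the data is a form of the series in \cite{AgK,Kun2}, and our treatment of layer potentials on rough sets follows \cite{CHM}. The characterization of ellipsoids is in the spirit of \cite{KS}, and has a counterpart for inversion formulas in \cite{AgKun}.

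\vspace{2mm}

Section \ref{sec:main} states the results. Section \ref{sec:prelims} collects notation and auxiliary facts, and Section \ref{sec:proofs} contains the proofs.

\section{Main results}\label{sec:main}

Throughout, $n\ge2$ is even or odd, $\A=\frac{n-2}{2}$, and $\Omega\subset\Rn$ is a nonempty bounded open set with boundary $\Sigma$ and exterior $\Omega^e=\Rn\setminus\overline\Omega$. We say that $g$ is \emph{in the range} if $g=\Rc f$ on $\Sigma\times(0,\infty)$ for some $f\in C_c^\infty(\Omega)$, where $\Rc$ is the SMT. We begin with the explicit case. Put
\[
Q(r,t,s)=\left[(r+t)^2-s^2\right]\left[(r-t)^2-s^2\right].
\]

\begin{theorem}[Range characterization - ellipsoids]\label{T:ell}
Let $\Omega=\{Au:|u|<1\}$, where $A$ is a symmetric positive definite matrix. Let $\mu$ be the image on $\Sigma$ of the surface measure of $\Sn$ under $\theta\mapsto A\theta$. A function $g\in C_c^\infty(\Sigma\times(0,\infty))$ is in the range if and only if, for all $x\in\Omega$ and $s>0$,
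\begin{equation}\label{RC}
\int\limits_\Sigma\int\limits_0^{r-s}\frac{t\,g(p,t)}{r^{2\A}}\,Q(r,t,s)^{\A-\frac12}\D t\D\mu(p)
=\int\limits_\Sigma\int\limits_{r+s}^{\infty}\frac{t\,g(p,t)}{r^{2\A}}\,Q(r,t,s)^{\A-\frac12}\D t\D\mu(p).
\end{equation}
Here $r=|x-p|$, and the inner integral on the left is zero when $s\ge r$. It is enough to require \eqref{RC} for $x$ on the boundary of a single closed ball contained in $\Omega$.
\end{theorem}

If $\Omega$ is the unit ball, $g$ does not depend on $p$, and $x=0$, then \eqref{RC} is the relation of \cite[Theorem 2.1]{AAKS2}. When $n=3$, let $h=tg$, extended by zero to $t\le0$. Differentiation in $s$ shows that \eqref{RC} says exactly that
\[
\int\limits_\Sigma\frac{h(p,|x-p|+s)}{|x-p|}\D\mu(p)\quad\text{is an even function of }s.
\]

For the general case we use the normalized Bessel functions $j_\A$, $y_\A$ and the transforms
\[
g^J(p,\lambda)=\omega_n\int\limits_0^\infty g(p,t)j_\A(\lambda t)t^{n-1}\D t,\qquad
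g^Y(p,\lambda)=\omega_n\int\limits_0^\infty g(p,t)y_\A(\lambda t)t^{n-1}\D t,
\]
where $\omega_n=|\Sn|$. Let $X$ be the space of distributions in $H^{-1}(\Rn)$ supported in $\Sigma$. For $\sigma\in X$ put
\[
\Jc_\lambda\sigma=j_\A(\lambda|\cdot|)*\sigma,\qquad \Yc_\lambda\sigma=y_\A(\lambda|\cdot|)*\sigma .
\]
Two functions in $H^1_{\rm loc}(\Rn)$ are called equal \emph{on $\Sigma$} if their difference is annihilated by $X$. For a Lipschitz surface, $X=H^{-1/2}(\Sigma)$ and this is equality of traces.

\begin{theorem}[Range characterization - general case]\label{T:gen}
Assume that $\Omega^e$ is connected and $\partial\Omega^e=\Sigma$. For $g\in C_c^\infty(\Sigma\times(0,\infty))$ and $\lambda>0$, consider the condition
\begin{equation}\label{CP}
g^J(\cdot,\lambda)=\Jc_\lambda\sigma\quad\text{and}\quad g^Y(\cdot,\lambda)=\Yc_\lambda\sigma\quad\text{on }\Sigma,\quad\text{for one and the same }\sigma\in X.
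\end{equation}
If $g$ is in the range, then \eqref{CP} holds whenever $\lambda^2$ is not a Dirichlet eigenvalue of $\Omega$. Conversely, if \eqref{CP} holds for a set of $\lambda$ with an accumulation point in $(0,\infty)$, then $g$ is in the range.
\end{theorem}

The hypothesis allows nonconvex domains, polyhedra and fractal boundaries. For $\lambda$ outside a discrete set, the boundary integral equation $(\I\Jc_\lambda-\Yc_\lambda)\sigma=\I g^J-g^Y$ has a unique solution (Lemma \ref{L:layer}), and \eqref{CP} is then the linear identity $g^J=\Jc_\lambda\sigma$. On the unit sphere both operators are diagonal in spherical harmonics. Eliminating $\sigma$ there gives the cross product identities $y_{\A+m}(\lambda)g^J_{m,l}=j_{\A+m}(\lambda)g^Y_{m,l}$ of \cite{AAKS2}.

The next result shows that Theorem \ref{T:ell} does not extend to other surfaces, whatever density is used.

\begin{theorem}[Characterization of ellipsoids]\label{T:rigid}
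Let $\Omega$ be a connected Lipschitz domain with connected exterior, and let $\mu\ne0$ be a real measure on $\Sigma$ with a square integrable density. Suppose that every $g$ in the range satisfies \eqref{RC} for all $x\in\Omega$ and $s>0$. Then, after a translation, $\Omega$ is an ellipsoid as in Theorem \ref{T:ell}, and $\mu$ is a multiple of the measure defined there.
\end{theorem}

Now let $\Sigma$ be smooth, and let $d$ be the diameter of $\Omega$. Every $g$ in the range belongs to $C_c^\infty(\Sigma\times(0,d))$ and satisfies the following conditions of \cite{AKQ}. The \emph{orthogonality conditions} are
\begin{equation}\label{Orth}
\int\limits_\Sigma g^J(p,\lambda)\,\partial_\nu\psi(p)\D S(p)=0\quad\text{whenever }-\Delta\psi=\lambda^2\psi\text{ in }\Omega,\quad\psi|_\Sigma=0 .
\end{equation}
The \emph{moment conditions} require the functions $\int g(p,t)t^{2k+n-1}\D t$ to extend to polynomials $P_k$ with $\deg P_k\le2k$ and $\Delta P_k=2k(2k+n-2)P_{k-1}$.

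\begin{theorem}[The classical conditions]\label{T:width}
Let $\Omega$ be a bounded domain with smooth boundary.
\begin{enumerate}[\rm(a)]
\item If $\overline\Omega$ is not a convex body of constant width, then some $g\in C_c^\infty(\Sigma\times(0,d))$ satisfies the orthogonality and moment conditions but is not in the range.
\item If $\overline\Omega$ is a convex body of constant width and $\Sigma$ is real-analytic, then every $g\in C_c^\infty(\Sigma\times(0,d))$ satisfying the orthogonality conditions is in the range.
\end{enumerate}
\end{theorem}

Part (b) applies, for instance, to the nonspherical bodies with support function $1+\delta\theta_1^3$, where $\delta\neq0$ is small. We do not know whether the analyticity assumption can be removed.

The proof of Theorem \ref{T:ell} uses two identities for Bessel functions. For the sphere, the first one goes back to Kunyansky \cite{Kun1}; see also \cite{Ng}.

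\begin{theorem}\label{T:sym}
Let $\Omega$ and $\mu$ be as in Theorem \ref{T:ell}. For all $x,x'\in\Omega$ and $\lambda>0$,
\begin{equation}\label{Sym}
\int\limits_\Sigma y_\A(\lambda|x-p|)\,j_\A(\lambda|x'-p|)\D\mu(p)=\int\limits_\Sigma j_\A(\lambda|x-p|)\,y_\A(\lambda|x'-p|)\D\mu(p).
\end{equation}
\end{theorem}

The second is a version of the Nicholson-type formulas of \cite{AAKS2,HS} that does not depend on the parity of $n$.

\begin{theorem}\label{T:Nich}
For $r,t>0$, the function
\[
K(\lambda;r,t)=\lambda^{2\A}\big(j_\A(\lambda r)y_\A(\lambda t)-y_\A(\lambda r)j_\A(\lambda t)\big)
\]
extends to an even entire function $\sum_{k\ge0}K_k(r,t)\lambda^{2k}$. For each $k>\A-1$ there is a constant $c_k\neq0$, depending only on $k$ and $\A$, such that
\[
K_k(r,t)=c_k\frac{\sgn(t-r)}{(rt)^{2\A}}\int\limits_0^{|t-r|}Q(r,t,s)^{\A-\frac12}s^{2k+1-2\A}\D s .
\]
\end{theorem}

\section{Preliminaries}\label{sec:prelims}

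\subsection{Spherical mean transform}
The SMT is defined by
\[
\Rc f(p,t)=\frac1{\omega_n}\int\limits_{\Sn}f(p+t\theta)\D S(\theta).
\]
By $C_c^\infty(\Sigma\times(0,T))$ we mean the restrictions of functions in $C_c^\infty(\Rn\times(0,T))$, and we always fix such an extension of $g$. Polar coordinates give
\begin{equation}\label{conv}
(\Rc f)^J=j_\A(\lambda|\cdot|)*f,\qquad(\Rc f)^Y=y_\A(\lambda|\cdot|)*f .
\end{equation}
The Fourier--Laplace transform in time is $\widehat u(\lambda)=\int u(t)e^{\I\lambda t}\D t$.

\subsection{Bessel functions}
We set
\[
j_\nu(x)=2^\nu\Gamma(\nu+1)x^{-\nu}J_\nu(x),\qquad y_\nu(x)=2^\nu\Gamma(\nu+1)x^{-\nu}Y_\nu(x).
\]
The functions $j_\A(\lambda t)$ and $y_\A(\lambda t)$ solve $\Bc u=-\lambda^2u$, where $\Bc=\partial_t^2+\frac{2\A+1}{t}\partial_t$. With $D=\frac1r\frac{\mathrm d}{\mathrm dr}$ one has
\begin{equation}\label{der}
D[j_\nu(\lambda r)]=-\tfrac{\lambda^2}{2(\nu+1)}\,j_{\nu+1}(\lambda r),\qquad D[y_\nu(\lambda r)]=-\tfrac{\lambda^2}{2(\nu+1)}\,y_{\nu+1}(\lambda r).
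\end{equation}
As $x\to0$ we have $j_\nu(x)\to1$ and $y_0(x)=O(|\log x|)$, while $x^{2\nu}y_\nu(x)$ has a nonzero limit if $\nu>0$.

For $\im\lambda>0$, the convolution kernel of $(-\Delta-\lambda^2)^{-1}$ is $G_\lambda(|x|)$, where
\[
G_\lambda(r)=\frac\I4\Big(\frac{\lambda}{2\pi r}\Big)^{\A}H^{(1)}_\A(\lambda r).
\]
It continues holomorphically to $\Lambda=\{-\frac\pi2<\arg\lambda<\frac{3\pi}2\}$, and there is a constant $\kappa_n>0$ such that
\begin{equation}\label{Gpm}
G_{\pm\lambda}(r)=\kappa_n\lambda^{2\A}\big(\pm\I j_\A(\lambda r)-y_\A(\lambda r)\big),\qquad\lambda>0 .
\end{equation}
In particular, the Fourier transform of $\pv(|\xi|^2-1)^{-1}$ is a nonzero multiple of $y_\A(|x|)$.

\subsection{Layer potentials}\label{ss:layer}
In this subsection $\Omega$ is as in Theorem \ref{T:gen}. The space $X$ is the annihilator of
\[
H_0:=H^1_0(\Rn\setminus\Sigma)=H^1_0(\Omega)\oplus H^1_0(\Omega^e),
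\]
so that $X^*=H^1(\Rn)/H_0$. Let $L\ge0$ be the Dirichlet Laplacian on $\Rn\setminus\Sigma$, with form domain $H_0$. Functions on $\Rn\setminus\Sigma$ are extended by zero. The spectral theorem gives
\begin{equation}\label{res}
\|(L-z)^{-1}\|_{L^2\to H^1}\le C\,\frac{1+|z|}{\operatorname{dist}(z,[0,\infty))}.
\end{equation}
Define $S_\lambda:X\to X^*$ by restricting $G_\lambda*\sigma$ to $\Sigma$.

\begin{lemma}\label{L:layer}
{\rm(a)} A smooth function is zero on $\Sigma$ in the sense of Section \ref{sec:main} if and only if it vanishes at every point of $\Sigma$.

{\rm(b)} The operator $S_\lambda$ is invertible for $\im\lambda>0$, and $S_\lambda^{-1}$ is meromorphic in $\Lambda$.
\end{lemma}

\begin{proof}
(a) We may assume that the function $\phi$ has compact support. If it vanishes pointwise on $\Sigma$, then $\phi\in H_0$ by the usual truncation. Conversely, suppose that $\phi\in H_0$ and $\phi(p)\ne0$ for some $p\in\Sigma$. Then $H_0$ contains a cutoff $\chi=(\chi/\phi)\phi$ equal to $1$ near $p$, and so $\chi1_\Omega\in H^1(\Rn)$. An indicator function of class $H^1$ on a ball is constant. This is impossible here, since every ball about $p$ meets both $\Omega$ and $\Omega^e$.

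(b) We have $\langle\overline\sigma,S_\I\sigma\rangle=\|\sigma\|^2_{H^{-1}}$, so $S_\I$ is invertible. The map $\sigma\mapsto G_\lambda*\sigma\in H^1_{\rm loc}$ is holomorphic in $\lambda$, and
\[
(1-\Delta)(G_\lambda-G_\I)*\sigma=(1+\lambda^2)G_\lambda*\sigma .
\]
Hence $(G_\lambda-G_\I)*\sigma\in H^3_{\rm loc}$ and $S_\lambda-S_\I$ is compact. The analytic Fredholm theorem therefore applies. If $\im\lambda>0$ and $S_\lambda\sigma=0$, then $G_\lambda*\sigma$ lies in the kernel of $L-\lambda^2$, so $\sigma=0$.
\end{proof}

Let $g$ be supported in $t\ge\ve>0$, and put
\[
V(x,\lambda)=\omega_n\int\limits_0^\infty g(x,t)G_\lambda(t)t^{n-1}\D t,\qquad F(\lambda)=(-\Delta-\lambda^2)V(\lambda).
\]
The bounds for Hankel functions and integration by parts with $\Bc$ give, for every $N$,
\begin{equation}\label{Vest}
\|V(\lambda)\|_{H^2}\le C_N\big(1+\big|\log|\lambda|\big|\big)(1+|\lambda|)^{-N}e^{-\ve\im\lambda},\qquad\im\lambda\ge0,\quad\lambda\ne0 .
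\end{equation}
For $\im\lambda>0$ define
\begin{equation}\label{Wdef}
W(\lambda)=V(\lambda)-(L-\lambda^2)^{-1}F(\lambda),\qquad\sigma(\lambda)=(-\Delta-\lambda^2)W(\lambda)\in X .
\end{equation}
Then $W=G_\lambda*\sigma(\lambda)$, and $W=V$ on $\Sigma$. Hence $\sigma(\lambda)=S_\lambda^{-1}V(\lambda)$, and this formula continues $\sigma(\lambda)$ meromorphically to $\Lambda$.

Since $\operatorname{dist}(\lambda^2,[0,\infty))\ge(\im\lambda)^2$, estimates \eqref{res} and \eqref{Vest} give
\begin{equation}\label{West}
\|W(\lambda)\|_{H^1}+\|\sigma(\lambda)\|_{H^{-1}}\le C_N|\lambda|^{-N}e^{-\ve\im\lambda},\qquad\im\lambda\ge1 .
\end{equation}
By the Paley--Wiener theorem, $W$ and $\sigma$ are the transforms of functions
\begin{equation}\label{time}
w\in C^\infty(\Rb;H^1(\Rn)),\quad\varsigma\in C^\infty(\Rb;X),\qquad\Box w=\varsigma,\qquad w=\varsigma=0\ \text{ for }t<\ve,
\end{equation}
where $\Box=\partial_t^2-\Delta$.

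\subsection{Analytic singularities}
This subsection is used only for Theorem \ref{T:width}(b). A \emph{ray} is a line $t\mapsto(x_0+t\theta,t)$ with $|\theta|=1$. A distribution is \emph{regular} on a part of the ray if its analytic wave front set $WF_A$ contains neither of the covectors $\pm(-\theta,1)$ over that part.

If $\Box u=0$, then $WF_A(u)\subset\{\tau^2=|\xi|^2\}$, and regularity propagates along rays \cite[\S8.6]{Hor}. Let $E_+$ and $E_-$ be the retarded and advanced fundamental solutions of $\Box$, and let $\phi$ have compact support. It follows that $E_+*\phi$ is regular on every past half-ray missing $\supp\phi$. Likewise, $E_-*\phi$ is regular on every future half-ray missing $\supp\phi$.

We also need the following special case of Schapira's analytic version of the Lax--Nirenberg reflection theorem \cite{Sch}; see also \cite{Sj}.

\begin{lemma}\label{L:refl}
Let $\Sigma$ be real-analytic. Let $u$ solve $\Box u=0$ on one side of $\Sigma\times\Rb$ near $(p,t_1)$, and be of class $H^1$ up to the boundary. Consider the two half-rays on that side which have the endpoint $(p,t_1)$ and are normal to $\Sigma$. Any two of the following statements imply the third:
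\begin{itemize}
\item $u$ is regular on the incoming half-ray near $(p,t_1)$;
\item $u$ is regular on the outgoing half-ray near $(p,t_1)$;
\item $(p,t_1;0,\pm1)\notin WF_A(u|_{\Sigma\times\Rb})$.
\end{itemize}
\end{lemma}

\section{Proof of main results}\label{sec:proofs}

We prove the two identities first. We then prove Theorem \ref{T:gen}, on which the sufficiency parts of Theorems \ref{T:ell} and \ref{T:width} depend.

\subsection{An identity on ellipsoids; proof of Theorem \ref{T:sym}}
For $|u|<1$ consider the polynomial
\[
q_u(\eta)=\eta\cdot\eta+2u\cdot\eta-(1-|u|^2).
\]
Its real zero set is $\Sn-u$. Fix $u,v$ in the open unit ball and a function $\chi\in C_c^\infty((-1,1))$ equal to $1$ near $0$. For $R>0$ and real $\delta\ne0$ put
\[
\Phi(\eta,\zeta)=e^{-\I\lambda\zeta\cdot A\eta}\,\chi\Big(\frac{|\eta|^2|\zeta|^2}{R^2}\Big),\qquad
I_\delta=\iint\limits_{\Rn\times\Rn}\frac{\Phi(\eta,\zeta)\D\eta\D\zeta}{(q_u(\eta)-\I\delta)(q_v(\zeta)+\I\delta)}.
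\]
Write $\eta=\tau e$ and $\zeta=\rho e'/\tau$, with $\tau,\rho>0$ and $e,e'\in\Sn$. Then
\[
\mathrm d\eta\D\zeta=\rho^{n-1}\frac{\mathrm d\tau}{\tau}\D\rho\D S(e)\D S(e'),
\]
and $\Phi$ does not depend on $\tau$. These coordinates also show that $(1+|\eta|^2)^{-1}(1+|\zeta|^2)^{-1}$ is integrable on $\supp\Phi$. So $I_\delta$ converges absolutely.

Let $\delta>0$. If $\tau=a+\I b$ satisfies $q_u(\tau e)=\I\delta$, then multiplying by $\overline\tau$ and taking imaginary parts gives
\[
b\,(|\tau|^2+1-|u|^2)=\delta a .
\]
Hence $ab>0$. The same computation, applied to $\rho/\tau$, shows that the roots of $q_v(\rho e'/\tau)=-\I\delta$ also satisfy $ab>0$. Thus the integrand has no poles in the closed fourth quadrant of the $\tau$-plane. The reciprocal of the denominator is $O(|\tau|^2)$ at $0$ and $O(|\tau|^{-2})$ at infinity. We may therefore rotate the $\tau$-contour to the negative imaginary axis.

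Since $\operatorname{Re}q_u(\pm\I\eta)=-(|\eta|^2+1-|u|^2)$, dominated convergence now gives the upper signs in
\[
\lim_{\delta\to0\pm}I_\delta=\iint\frac{\Phi(\eta,\zeta)\D\eta\D\zeta}{q_u(\mp\I\eta)\,q_v(\pm\I\zeta)} .
\]
The lower signs follow in the same way, by rotating in the opposite direction. The two limits are equal because $\Phi(-\eta,-\zeta)=\Phi(\eta,\zeta)$.

Outside a compact part of $\supp\Phi$, one of $|\eta|,|\zeta|$ is large and the other is small. There $|q_uq_v|\ge c(1+|\eta|^2)(1+|\zeta|^2)$, so this region contributes nothing to $\lim_{\delta\to0}(I_\delta-I_{-\delta})$. On the compact part we apply the Sokhotski--Plemelj formula to each factor. Writing $\boldsymbol\delta$ for the Dirac distribution, we obtain
\[
\Big\langle\boldsymbol\delta(q_u)\otimes\pv\frac1{q_v},\Phi\Big\rangle=\Big\langle\pv\frac1{q_u}\otimes\boldsymbol\delta(q_v),\Phi\Big\rangle .
\]

Now let $R\to\infty$. The Fourier transform of $\pv\frac1{q_v}$ is $c\,e^{\I v\cdot z}y_\A(|z|)$, with $c\ne0$. On the left, the pairing in $\zeta$ is the convolution of this function with a Schwartz approximate identity, evaluated at $z=\lambda A\eta$. Since $\eta\in\Sn-u$ stays away from $0$, the convergence is uniform in $\eta$. The right side is treated in the same way. After cancelling the common factor $e^{-\I\lambda u\cdot Av}$ we get
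\[
\int\limits_{\Sn}e^{\I\lambda v\cdot A\theta}y_\A(\lambda|A\theta-Au|)\D S(\theta)=\int\limits_{\Sn}e^{\I\lambda u\cdot A\theta}y_\A(\lambda|A\theta-Av|)\D S(\theta).
\]
By the continuity of single layer potentials, this remains true for $v\in\Sn$. Put $x=Au$, multiply by $e^{-\I\lambda v\cdot x'}$, and average over $v\in\Sn$. The left side of \eqref{Sym} is then seen to equal
\[
\frac1{\omega_n}\int\limits_{\Sn}\int\limits_{\Sn}e^{\I\lambda(x\cdot\theta-x'\cdot v)}y_\A(\lambda|A\theta-Av|)\D S(\theta)\D S(v).
\]
The substitution $(\theta,v)\mapsto(-v,-\theta)$ shows that this is symmetric in $x$ and $x'$. \qed

\subsection{A Nicholson-type formula; proof of Theorem \ref{T:Nich}}
As a function of $t$, $K$ solves $\Bc K=-\lambda^2K$. By the Wronskian formula, its Cauchy data at $t=r$ are $K=0$ and $\partial_tK=c\,r^{-2\A-1}$, where $c\ne0$ depends only on $\A$. Hence $K$ is entire in $\lambda^2$. Its coefficients are determined by these Cauchy data and the equations $\Bc K_0=0$ and $\Bc K_k=-K_{k-1}$. By antisymmetry we may assume that $t>r$.

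We use analytic continuation in the exponent, as in Riesz \cite{Riesz}. Put $\phi=r^2+t^2-2rt\cosh\zeta$ and, for $\beta>-1$,
\[
I_\beta(t)=\frac1{\Gamma(\beta+1)}\int\limits_0^{\log(t/r)}\phi^\beta\sinh^{2\A}\zeta\D\zeta
=\frac{2}{\Gamma(\beta+1)(2rt)^{2\A}}\int\limits_0^{t-r}Q(r,t,s)^{\A-\frac12}s^{2\beta+1}\D s .
\]
The second form comes from the substitution $s^2=\phi$. Substituting further $s^2=(t-r)^2u$ and using Euler's integral, we find
\begin{equation}\label{hyp}
I_\beta(t)=\frac{(t+r)^{2\A-1}(t-r)^{2\A+2\beta+1}}{(2rt)^{2\A}}\,\frac{\Gamma(\A+\frac12)}{\Gamma(\A+\beta+\frac32)}\;{}_2F_1\Big(\tfrac12-\A,\beta+1;\A+\beta+\tfrac32;\tfrac{(t-r)^2}{(t+r)^2}\Big).
\end{equation}
The right side is entire in $\beta$.

A direct computation gives
\[
\Bc\phi^\beta-\frac{\partial_\zeta\big(\sinh^{2\A}\zeta\;\partial_\zeta\phi^\beta\big)}{t^2\sinh^{2\A}\zeta}=4\beta(\beta+\A)\phi^{\beta-1}.
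\]
For $\beta>2$ we integrate this against $\sinh^{2\A}\zeta$, and no boundary terms arise. Thus $\Bc I_\beta=4(\beta+\A)I_{\beta-1}$, and by analytic continuation this holds for all $\beta$.

By \eqref{hyp}, $I_{-\A}$ has Cauchy data $(0,c'r^{-2\A-1})$ at $t=r$, where $c'\ne0$ depends only on $\A$. The functions $I_{k-\A}$ with $k\ge1$ have zero Cauchy data. Consequently
\[
K_k=\frac{c}{c'}\,\frac{I_{k-\A}}{(-4)^kk!},
\]
and the theorem follows. \qed

\begin{lemma}\label{L:equiv}
Let $\mu$ be a finite signed measure on $\Sigma$, let $x\in\Omega$, and let $g\in C_c^\infty(\Sigma\times(0,\infty))$. Then \eqref{RC} holds for all $s>0$ if and only if
\[
C(x,\lambda):=\int\limits_\Sigma\big[j_\A(\lambda|x-p|)g^Y(p,\lambda)-y_\A(\lambda|x-p|)g^J(p,\lambda)\big]\D\mu(p)
\]
vanishes for all $\lambda>0$.
\end{lemma}

\begin{proof}
Let $\Psi(s)$ be the right side of \eqref{RC} minus the left side. The substitutions $t=r\pm(s+\tau)$ show that $\Psi$ is continuous for $s>0$. It vanishes for large $s$. Near $s=0$ it is bounded if $n\ge3$, and is $O(|\log s|)$ if $n=2$.

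We have
\[
\lambda^{2\A}C(x,\lambda)=\omega_n\int\limits_\Sigma\int\limits_0^\infty g(p,t)K(\lambda;|x-p|,t)\,t^{n-1}\D t\D\mu(p),
\]
which is entire in $\lambda^2$. By Theorem \ref{T:Nich} and Fubini's theorem, its coefficient of $\lambda^{2k}$ is
\[
\omega_nc_k\int\limits_0^\infty\Psi(s)s^{2k+1-2\A}\D s\qquad\text{for }k>\A-1 .
\]
If $C=0$, then $\Psi=0$ by the Weierstrass approximation theorem. If $\Psi=0$, then $\lambda^{2\A}C$ is a polynomial in $\lambda$. It tends to zero as $\lambda\to+\infty$, because $g^J$ and $g^Y$ decrease rapidly. So it vanishes.
\end{proof}

\subsection{Proof of necessity in Theorem \ref{T:gen}}
Let $g=\Rc f$, and suppose that $\lambda^2$ is not a Dirichlet eigenvalue. Solve $(-\Delta-\lambda^2)u=f$ with $u\in H^1_0(\Omega)$, and extend $u$ by zero. Then
\[
\sigma:=f+(\Delta+\lambda^2)u\in X .
\]
Since $u$ has compact support, $G_{\pm\lambda}*(f-\sigma)=u$, and this is zero on $\Sigma$. Now \eqref{CP} follows from \eqref{conv}, \eqref{Gpm} and Lemma \ref{L:layer}(a). \qed

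\subsection{Proof of sufficiency in Theorem \ref{T:gen}}
We use the notation of Subsection \ref{ss:layer}. The plan is to show that $\sigma(\lambda)$ is a meromorphic function of $\lambda^2$, and to read off $f$ from its residues.

\smallskip\noindent\emph{Step 1: evenness.}
By \eqref{Gpm}, condition \eqref{CP} says that a single density solves both equations $S_{\pm\lambda}\sigma=V(\pm\lambda)$. The operators $S_{\pm\lambda}$ are invertible outside a discrete subset of $(0,\infty)$. Hence $\sigma(\lambda)=\sigma(-\lambda)$ on a set with an accumulation point in $(0,\infty)$, and so for all $\operatorname{Re}\lambda>0$. It follows that
\[
\sigma(\lambda)=\widetilde\sigma(\lambda^2),
\]
where $\widetilde\sigma$ is meromorphic in $\mathbb C\setminus\{0\}$ and holomorphic off $[0,\infty)$.

\smallskip\noindent\emph{Step 2: residues.}
Let $z_0>0$, and let $\Pi_{z_0}$ be the orthogonal projection onto $\ker(L-z_0)$. As $z\to z_0$ vertically from above, $(z_0-z)(L-z)^{-1}\to\Pi_{z_0}$ strongly. By \eqref{Wdef},
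\begin{equation}\label{residue}
(z_0-z)\,\widetilde\sigma(z)\to(\Delta+z_0)\,\Pi_{z_0}F(\sqrt{z_0})\quad\text{in }H^{-2}(\Rn).
\end{equation}
So a pole at $z_0$ is simple, and can occur only if $z_0$ is an eigenvalue of $L$.

An eigenfunction of $L$ with a positive eigenvalue vanishes near infinity by Rellich's theorem. It then vanishes in $\Omega^e$, which is connected. The possible poles in $(0,\infty)$ are therefore the distinct Dirichlet eigenvalues $z_1<z_2<\cdots$ of $\Omega$. Define
\[
f=\sum_{k\ge1}\Pi_{z_k}F(\sqrt{z_k}).
\]
Comparison with a cube containing $\Omega$ gives $z_k\ge ck^{2/n}$. By \eqref{Vest}, $f\in L^2(\Omega)$ belongs to the domain of every power of $L$. In particular, $f$ is smooth in $\Omega$.

\smallskip\noindent\emph{Step 3: a Liouville argument.}
The $X$-valued function
\[
\widetilde\sigma_f(z)=f+(\Delta+z)(L-z)^{-1}f
\]
is meromorphic in $\mathbb C$. By \eqref{residue}, it has the same principal parts at the points $z_k$ as $\widetilde\sigma$. Hence $\Theta=\widetilde\sigma-\widetilde\sigma_f$ has a Laurent expansion $\sum\Theta_kz^k$ in $\mathbb C\setminus\{0\}$. By \eqref{res} and \eqref{Vest}, for some $M$,
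\[
\|\Theta(z)\|\le C\,\frac{(|z|+|z|^{-1})^M}{|\im z|}.
\]
On the circle $|z|=R$ we have $|z^2-R^2|=2R|\im z|$. Cauchy's estimates for $(z^2-R^2)\Theta(z)$ thus give
\[
\|\Theta_{k-2}-R^2\Theta_k\|\le CR^{1-k}(R+R^{-1})^M .
\]
Letting $R\to\infty$ and $R\to0$, we see that only finitely many $\Theta_k$ are nonzero.

Now take $z=-a^2$ with $a>0$. As $a\to\infty$, we have $\widetilde\sigma(z)\to0$ by \eqref{West}. Also $\widetilde\sigma_f(z)\to0$, because $u=(L+a^2)^{-1}f$ satisfies $a^2u\to f$ in $L^2$ and $\|\nabla u\|\le\|f\|/a$.

Next, $W(\I a)$ minimizes $\|\nabla W\|^2+a^2\|W\|^2$ among the functions equal to $V(\I a)$ on $\Sigma$. As $a\to0$, this gives
\[
\|\widetilde\sigma(-a^2)\|_{H^{-1}}\le C\|V(\I a)\|_{H^1}=O(|\log a|),
\]
while $\widetilde\sigma_f$ stays bounded. A Laurent polynomial with this behavior at $0$ and at infinity is zero. So $\widetilde\sigma=\widetilde\sigma_f$, and convolution with $G_\lambda$ gives
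\begin{equation}\label{Wf}
W(\lambda)=G_\lambda*f-(L-\lambda^2)^{-1}f,\qquad\im\lambda>0 .
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
The last term of \eqref{Wf} vanishes in $\Omega^e$. Hence the solution of the wave equation in $\Rn$ with Cauchy data $(0,f)$ equals $w$ in $\Omega^e\times(0,\infty)$. This solution is odd in $t$, so by \eqref{time} it vanishes in $\Omega^e\times(-\ve,\ve)$. By the Holmgren--John theorem \cite[\S8.6]{Hor}, it vanishes in the double cone $|x-x_0|+|t|<\ve$ for each $x_0\in\Omega^e$. Since $\Sigma=\partial\Omega^e$, the function $f$ vanishes within distance $\ve$ of $\Sigma$. Thus $f\in C_c^\infty(\Omega)$.

By \eqref{Wf} and Lemma \ref{L:layer}(a), $V(p,\lambda)=(G_\lambda*f)(p)$ at every $p\in\Sigma$. Passing to real $\lambda$ and using \eqref{Gpm}, we get $g^J=(\Rc f)^J$ on $\Sigma$. The Hankel transform is injective, so $g=\Rc f$. \qed

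\subsection{Proof of Theorem \ref{T:ell}}
Let $g=\Rc f$. Integrating \eqref{Sym} against $f(x')$ and using \eqref{conv}, we get $C(x,\lambda)=0$. Lemma \ref{L:equiv} then gives \eqref{RC}.

Conversely, suppose that \eqref{RC} holds on the boundary of a closed ball in $\Omega$. Take $\lambda>0$ such that $S_\lambda$ is invertible and $\lambda^2$ is not a Dirichlet eigenvalue of that ball. This excludes only a discrete set. The function $C(\cdot,\lambda)$ solves the Helmholtz equation in $\Omega$, and it vanishes on the boundary of the ball by Lemma \ref{L:equiv}. So it vanishes in the ball, and by analyticity in $\Omega$.

Let $\sigma=S_\lambda^{-1}V(\lambda)$, and put $e=g^J-\Jc_\lambda\sigma$ on $\Sigma$. By \eqref{Gpm}, $g^Y-\Yc_\lambda\sigma=\I e$ on $\Sigma$. For fixed $x\in\Omega$, take the trace of \eqref{Sym} in $x'$ on $\Sigma$ and pair it with $\sigma$. This gives
\[
\int\limits_\Sigma\big[j_\A(\lambda|x-p|)\Yc_\lambda\sigma(p)-y_\A(\lambda|x-p|)\Jc_\lambda\sigma(p)\big]\D\mu(p)=0 .
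\]
Subtracting this from $C(x,\lambda)=0$, we find that $G_\lambda*(e\mu)=0$ in $\Omega$. Hence $S_\lambda(e\mu)=0$, and so $e=0$. Thus \eqref{CP} holds, and $g$ is in the range by Theorem \ref{T:gen}. \qed

\subsection{Proof of Theorem \ref{T:rigid}}
By Lemma \ref{L:equiv} and \eqref{conv}, identity \eqref{Sym} holds for all $x,x'\in\Omega$. Let $N$ be the fundamental solution of the Laplacian, and write $U^\nu=N*\nu$.

For a homogeneous harmonic polynomial $H$ of degree $m$, Hobson's formula states that $H(\partial)\phi(|z|)=H(z)(D^m\phi)(|z|)$. Let $H_1$ and $H_2$ be such polynomials, of degrees $m$ and $m+1$. Applying $H_2(\partial_x)H_1(\partial_{x'})$ to \eqref{Sym} and using \eqref{der}, we get
\[
\int\limits_\Sigma H_2(x-p)H_1(x'-p)\big[y_{\A+m+1}(\lambda r)j_{\A+m}(\lambda r')-j_{\A+m+1}(\lambda r)y_{\A+m}(\lambda r')\big]\D\mu(p)=0,
\]
where $r=|x-p|$ and $r'=|x'-p|$. Multiply by $\lambda^{2(\A+m+1)}$ and let $\lambda\to0$. The result is
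\[
H_2(\partial)\,U^{H_1(x'-\cdot)\mu}=0\quad\text{in }\Omega .
\]
This potential is harmonic in $\Omega$, so all its derivatives of order $m+1$ vanish there. By induction on $m$, the potential $U^{H\mu}$ is a polynomial of degree at most $\deg H$ in $\Omega$, for every harmonic polynomial $H$.

Next, the identity $|p|^2=|x-p|^2+2x\cdot p-|x|^2$ gives
\[
\partial_jU^{|p|^2\mu}(x)=\int\limits_\Sigma|x-p|^2\,\partial_jN(x-p)\D\mu(p)+2\sum_ix_i\,\partial_jU^{p_i\mu}(x)-|x|^2\partial_jU^\mu(x).
\]
The function $|z|^2\partial_jN(z)$ is a multiple of $z_jN(z)$ if $n\ge3$, and of $z_j$ if $n=2$. Hence the right side is affine in $\Omega$. So $U^{P\mu}$ is a harmonic polynomial of degree at most two in $\Omega$, for every $P$ in the space $\mathcal P_2$ of real polynomials of degree at most two.

The linear map
\[
P\mapsto\Big(\nabla U^{P\mu}|_\Omega,\ \int P\D\mu\Big)
\]
therefore has rank at most $\dim\mathcal P_2-1$. Let $P\ne0$ be in its kernel. If a real measure $\nu$ with square integrable density has total mass zero and $U^\nu$ is constant in $\Omega$, then
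\[
\int\limits_{\Rn}|\nabla U^\nu|^2\D x=\Big|\int U^\nu\D\nu\Big|=0,
\]
and so $\nu=0$. It follows that $P\mu=0$.

We also have $\supp\mu=\Sigma$. Otherwise the constant value of $U^\mu$ in $\Omega$ would continue analytically to $\Omega^e$, which forces $\mu=0$. Hence $P=0$ on $\Sigma$.

After a change of sign, $P$ has a negative minimum in $\Omega$, so it is convex. The connected set $\{P<0\}$ meets $\Omega$ and misses $\Sigma$. It thus lies in $\Omega$, is bounded, and is an ellipsoid. The set $\{P>0\}$ is connected, unbounded and misses $\Sigma$, so it lies in $\Omega^e$. Therefore $\Omega=\{P<0\}$.

Finally, both $\mu$ and the measure of Theorem \ref{T:ell} have constant potentials in $\Omega$. A combination of them with total mass zero must vanish, so they are proportional. \qed

\subsection{Proof of Theorem \ref{T:width}}
\emph{Part} (a). The set
\[
\Omega^*=\{y:|y-p|\le d\text{ for all }p\in\overline\Omega\}
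\]
is a convex body containing $\overline\Omega$. By Meissner's theorem (see \cite{Egg}), it equals $\overline\Omega$ only if $\overline\Omega$ is a convex body of constant width. So there is a nonzero smooth function $f_0$ with compact support in $\operatorname{int}\Omega^*\setminus\overline\Omega$.

Let $g=\Rc f_0$. Then $g\in C_c^\infty(\Sigma\times(0,d))$. By \eqref{conv}, $g^J$ solves the Helmholtz equation in $\Rn$, so Green's formula gives \eqref{Orth}. The moment conditions hold with $P_k=\omega_n^{-1}|x|^{2k}*f_0$.

Suppose that $g=\Rc f$ with $f\in C_c^\infty(\Omega)$. Then $j_\A(\lambda|\cdot|)*(f-f_0)$ vanishes on $\Sigma$. If $\lambda^2$ is not a Dirichlet eigenvalue, it vanishes in $\Omega$, and hence in $\Rn$. So the Fourier transform of $f-f_0$ vanishes on almost every sphere about the origin. This gives $f=f_0$, a contradiction.

\smallskip\noindent\emph{Part} (b). Since the width is constant, every line normal to $\Sigma$ meets $\Sigma$ in exactly two points, at distance $d$, and is normal at both. A ray over such a line will be called a \emph{normal ray}. Let $g$ be supported in $\ve\le t\le d-\ve$, and let $w$ and $\varsigma$ be as in \eqref{time}.

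\smallskip\noindent\emph{Step 1: the interior wave.}
The function $g^J$ is the transform of a smooth function $k(p,t)$ supported in $|t|\le d-\ve$. Let $u_0$ solve $\Box u_0=0$ in $\Omega\times\Rb$, with boundary values $k$ and with $u_0=0$ for $t\le\ve-d$. For an eigenfunction $\psi$ as in \eqref{Orth}, the function $a(t)=\int_\Omega u_0\psi\D x$ satisfies
\[
a''+\lambda^2a=-\int\limits_\Sigma k\,\partial_\nu\psi\D S .
\]
By \eqref{Orth}, the transform of the right side vanishes at $\pm\lambda$. So $a(t)=0$ for $t\ge d-\ve$. Thus $u_0$ is supported in $|t|\le d-\ve$.

Let $\Mc$ be the Fourier multiplier $2\I\kappa_n\sgn(\lambda)|\lambda|^{n-2}$ in $t$. Up to a constant, it is $\partial_t^{n-2}$ for odd $n$, and $\partial_t^{n-2}$ composed with the Hilbert transform for even $n$. Put $u=\Mc u_0$. By \eqref{Gpm}, the boundary values of $u$ have transform $V(\lambda)-V(-\lambda)$, so they equal $w(p,t)-w(p,-t)$. Therefore
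\begin{equation}\label{match}
u=w\quad\text{on }\Sigma\times(-\ve,\infty).
\end{equation}

Moreover, $u$ is real-analytic in $\Omega\times\{|t|>d-\ve\}$. Indeed, it extends holomorphically in $t$ there, and $u(x,t+\I t')$ is annihilated by the elliptic operator $\Delta+\partial_t^2+2\partial_{t'}^2$.

Let
\[
E_0=\frac1{\omega_n}\int\limits_{\Sn}\boldsymbol\delta(t-x\cdot\theta)\D S(\theta).
\]
This distribution is supported in $|t|\le|x|$ and has transform $j_\A(\lambda|x|)$. By \eqref{Gpm}, $\Mc E_0=E$, where $E=E_+-E_-$. The function
\[
z=u_0-E_0*\varsigma\quad\text{on }\overline\Omega\times\Rb
\]
vanishes for $t<-d$. Our aim is to show that it vanishes near $\Sigma\times\Rb$.

Fix $T>0$. Let $\varsigma_1$ be the product of $\varsigma$ and a compactly supported smooth function of $t$ equal to $1$ on $[0,T+2d]$. Then $z_1=u_0-E_0*\varsigma_1$ is smooth, has compact support in $t$, and equals $z$ for $t<T$. Put
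\[
Z=\Mc z_1=u-E*\varsigma_1 .
\]

\smallskip\noindent\emph{Step 2: $Z$ is regular in $\Omega\times\Rb$ on each normal ray $\gamma$ that leaves $\Omega$ before time $T+d$.}
Let $(p,t_1)$ be the point where $\gamma$ leaves. If $t_1<\ve$, then $\gamma$ misses $\supp\varsigma_1$, so $E*\varsigma_1$ is regular on it. Also $\gamma$ passes through $\Omega\times\{t<\ve-d\}$, so $u$ is regular on it. This settles the case $t_1<\ve$.

Let $t_1\ge\ve$, and let $\gamma'$ be the normal ray that enters $\Omega$ at $(p,t_1)$. We write $\gamma_\pm$ and $\gamma'_\pm$ for the parts of the two rays near $(p,t_1)$ on which $\pm(t-t_1)>0$. Thus $\gamma_-$ and $\gamma'_+$ lie over $\Omega$, while $\gamma'_-$ and $\gamma_+$ lie over $\Omega^e$.

Let $\widetilde u$ be equal to $u$ over $\Omega$ and to $w$ over $\Omega^e$. By \eqref{match}, for $t>-\ve$ it is a smooth function of $t$ with values in $H^1$, and $\Box\widetilde u$ is supported in $\Sigma\times\Rb$. Take a cutoff $\chi$ with small support, equal to $1$ near $(p,t_1)$, and put
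\[
b=E_+*(\chi\,\Box\widetilde u).
\]
Then $b\in C^\infty(\Rb;H^1)$, so its two traces on $\Sigma\times\Rb$ agree. The function $b$ is regular on $\gamma_-$ and $\gamma'_-$, and $\Box(\widetilde u-b)=0$ near $(p,t_1)$.

The function $\widetilde u$ is regular on $\gamma'_-$, since $w$ solves the wave equation over $\Omega^e$ and vanishes for $t<\ve$. It is also regular on $\gamma'_+$, since $\gamma'$ stays over $\Omega$ until time $t_1+d>d-\ve$, when $u$ is analytic. Hence $\widetilde u-b$ is regular on $\gamma'_-$, and by propagation on $\gamma'_+$. It follows that $b$ is regular on $\gamma'_+$.

We now use Lemma \ref{L:refl} twice. Applied on the side of $\Omega$, it gives $(p,t_1;0,\pm1)\notin WF_A(b|_{\Sigma\times\Rb})$. Applied on the side of $\Omega^e$, it then shows that $b$ is regular on $\gamma_+$.

Finally, consider $\widetilde u-b-E*\varsigma_1$, which solves the wave equation near $(p,t_1)$. We have $w=E_+*\varsigma_1$ for $t<T+2d$. So over $\Omega^e$ this solution equals $E_-*\varsigma_1-b$, which is regular on $\gamma_+$. By propagation it is regular on $\gamma_-$, where it equals $Z-b$. Hence $Z$ is regular on $\gamma_-$, and so on the whole part of $\gamma$ over $\Omega$.

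\smallskip\noindent\emph{Step 3: conclusion.}
For small $\delta>0$, the inner parallel surface $\Sigma_\delta$ is compact and real-analytic, and has the same normal lines as $\Sigma$. For a polynomial $\phi$ put
\[
c(t)=\int\limits_{\Sigma_\delta}z_1\phi\D S,\qquad\text{so that}\qquad\Mc c(t)=\int\limits_{\Sigma_\delta}Z\phi\D S .
\]
We apply the rules for $WF_A$ under restriction and integration \cite[\S8.5]{Hor}. They show that $\Mc c$ is analytic at $t$ unless $WF_A(Z)$ contains a covector $(x,t;\xi,\tau)$ with $x\in\Sigma_\delta$, $\xi$ normal to $\Sigma_\delta$, and $|\xi|=|\tau|$. Such covectors belong to normal rays. By Step 2, $\Mc c$ is analytic for $t<T$.

The Hilbert transform preserves local analyticity, and its square is minus the identity. So $c$ is analytic for $t<T$ as well. Since $c$ vanishes for $t<-d$, it vanishes for $t<T$. As $T$, $\phi$ and $\delta$ are arbitrary, $z=0$ near $\Sigma\times\Rb$.

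Thus $k=E_0*\varsigma$ on $\Sigma\times\Rb$. Taking transforms, we get
\[
g^J(\cdot,\lambda)=\Jc_\lambda\sigma(\lambda)\quad\text{on }\Sigma
\]
for $\im\lambda>1$. By meromorphic continuation, this holds for all $\lambda>0$ outside a discrete set. Together with $S_\lambda\sigma(\lambda)=V(\lambda)$ and \eqref{Gpm}, it gives \eqref{CP}. By Theorem \ref{T:gen}, $g$ is in the range. \qed

\end{document}
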